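\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\tr}{\mathbf t}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Uniqueness for Maxwell equations in Kerr-type media]{A short proof of uniqueness in the inverse problem for the time-harmonic Maxwell equations in~Kerr-type~media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assylbekov and Zhou proved that boundary measurements determine the permittivity, the permeability and both Kerr susceptibilities of a medium filling an admissible $3$-manifold. We give a short proof of their theorem, including the linear uniqueness result and the special solutions that they quote from other papers. A single family of solutions, built from potentials in the Lorenz gauge and estimated only in $L^2$, recovers all four coefficients. The permittivity and permeability need only be of class $C^2$.
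\end{abstract}

\maketitle

\section{Introduction}

Consider a Kerr-type medium filling a compact oriented Riemannian $3$-manifold $(M,g)$ with smooth boundary. At frequency $\omega$, the electric and magnetic fields are complex $1$-forms $E$ and $H$ governed by
\begin{equation}\label{eq:kerr}
\begin{cases}
*dE=i\omega\mu H+i\omega b|H|^2H,\\
*dH=-i\omega\eps E-i\omega a|E|^2E.
\end{cases}
\end{equation}
The permittivity $\eps$ and the permeability $\mu$ are complex functions, always assumed to have positive real parts. The complex functions $a$ and $b$ are the nonlinear susceptibilities.

\subsection{Direct problem}
Write $\tr$ for the pull-back of forms to $\p M$, and $\Div f=*_{\p M}\,d_{\p M}f$ for the surface divergence of a $1$-form $f$ on $\p M$. As in \cite{AZ}, boundary values and fields are taken in the Banach spaces
\begin{align*}
Y&=TW^{1-1/p,p}_{\Div}(\p M)=\{f\in W^{1-1/p,p}\Omega^1(\p M):\Div f\in W^{1-1/p,p}(\p M)\},\\
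X&=W^{1,p}_{\Div}(M)^2=\{(E,H)\in W^{1,p}\Omega^1(M)^2:\tr(E),\tr(H)\in Y\},
\end{align*}
with their graph norms.

\begin{Theorem}\label{thm:direct}
Let $3<p\le6$ and $\eps,\mu,a,b\in C^1(M)$. There is a discrete set $\Sigma\subset\CC$ of resonant frequencies with the following property. For each $\omega\notin\Sigma$ there are $\eta,C>0$ such that, whenever $\|f\|_Y<\eta$, exactly one solution $(E,H)\in X$ of \eqref{eq:kerr} satisfies $\tr(E)=f$ and $\|(E,H)\|_X\le C\|f\|_Y$.
\end{Theorem}

This is \cite[Theorem~1.1]{AZ}. We include the proof, which follows the usual variational scheme (compare \cite{AZ,Mo}), so that nothing below depends on \cite{AZ}.

\subsection{Inverse problem}
The solution in Theorem~\ref{thm:direct} defines the \emph{admittance map}
$$
\Lambda^\omega_{\eps,\mu,a,b}(f)=\tr(H),\qquad \|f\|_Y<\eta.
$$
We ask whether this map determines the coefficients in the following geometry, introduced in \cite{DKSU}.\medskip

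\noindent{\bf Definition.} A compact surface $(M_0,g_0)$ is \emph{simple} if its boundary is strictly convex and every exponential map $\exp_y$, $y\in M_0$, takes its maximal domain diffeomorphically onto $M_0$. We call $(M,g)$ \emph{admissible} if $M\subset\subset\R\times M_0$ and $g=c\,(dx_1^2+g_0)$ for such a surface and a smooth function $c>0$.

\begin{Theorem}\label{thm:main}
Let $(M,g)$ be admissible and $3<p\le 6$. For $j=1,2$, let $\eps_j,\mu_j\in C^2(M)$ have positive real parts, let $a_j,b_j\in C^1(M)$, and let $\omega>0$ be resonant for neither medium. If
$$
\Lambda^\omega_{\eps_1,\mu_1,a_1,b_1}(f)=\Lambda^\omega_{\eps_2,\mu_2,a_2,b_2}(f)
$$
for all sufficiently small $f\in Y$, then $(\eps_1,\mu_1,a_1,b_1)=(\eps_2,\mu_2,a_2,b_2)$ in $M$.
\end{Theorem}

The case $4\le p<6$, $\eps_j,\mu_j\in C^3(M)$ is the main result of Assylbekov and Zhou \cite[Theorem~1.2]{AZ}. They obtain $\eps$ and $\mu$ from the theorem of Kenig, Salo and Uhlmann \cite{KSU}. That theorem rests on an $8\times8$ Dirac system, on pseudodifferential boundary determination \cite{JM} and on unique continuation. It is stated for smooth coefficients, while the $C^3$ version in \cite{COST} assumes that the media agree to second order on $\p M$. For $a$ and $b$, Assylbekov and Zhou derive $L^p$ estimates for the complex geometrical optics (CGO) solutions of \cite{KSU,COST} and invert an attenuated ray transform \cite{SaU}. In Euclidean domains, C\^arstea \cite{Ca} later treated more general nonlinearities by means of $L^\infty$ estimates for $C^5$ coefficients, and Lu \cite{Lu} treated partial data with constant $\eps$ and $\mu$.\smallskip

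Apart from textbook analysis, our proof quotes only Gaffney's inequality and the injectivity of the unattenuated ray transform on a simple surface. It is based on two observations.

First, the classical potentials in a Lorenz gauge satisfy a Schr\"odinger system, and the gauge condition holds automatically when the source of that system comes from an electric current. Cutting off the current of an approximate solution therefore gives CGO solutions directly. The same system gives the integral identity for $\eps$ and $\mu$, and the same estimate replaces unique continuation.

Second, the four solutions in the identity for $a$ and $b$ can be sent to their limits two at a time, so $L^2$ estimates suffice. One pair leaves a holomorphic polynomial and the other an antiholomorphic one. The Weierstrass theorem then recovers $a$ and $b$, with no transform to invert.\smallskip

Several ingredients are borrowed. Our Schr\"odinger system is in essence one diagonal block of the system for the generalized Sommerfeld potentials of Ola and Somersalo \cite{OS}, and the outline of the linear argument is that of \cite{OS,KSU}. We solve the system by combining H\"ahner's shifted Fourier series \cite{Ha} with the eigenfunction expansions of \cite{KSU}. The phase and amplitude come from \cite{DKSU}, and the induction on moments from \cite{DKLS}. Boundary determination by singular solutions is Alessandrini's method \cite{Al}; Wu and Yang \cite{WY} use dipoles for this purpose in the smooth Euclidean Maxwell problem. The identity for $a$ and $b$ is from \cite{AZ}, and we polarize it as in \cite{Ca}. Liimatainen and Salo \cite{LS} applied the Stone--Weierstrass theorem to products of holomorphic and antiholomorphic amplitudes, for scalar equations with smooth coefficients and remainders estimated in $L^\infty$.\smallskip

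Section~\ref{sec:prelim} fixes notation and states the two quoted results. Theorem~\ref{thm:direct} is proved in Section~\ref{sec:direct}, and Section~\ref{sec:asymp} turns the data into integral identities. The CGO solutions are built in Section~\ref{sec:cgo}. We recover $\eps,\mu$ in Section~\ref{sec:linear} and $a,b$ in Section~\ref{sec:nonlinear}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and integration by parts}
The pointwise product $\ip{\cdot}{\cdot}$ of forms is complex \emph{bilinear}, and $|w|^2=\ip{w}{\overline w}$. For pairs of forms we add the products of the components. We omit the volume form from integrals and the degree from function spaces. On $k$-forms $\delta=(-1)^k*d*$, and $-\Delta=d\delta+\delta d$. Square roots are principal.

Let $\nu$ be the outer unit normal. If $w\in L^2$, Stokes' formula defines the trace $\tr(w)$ when $dw\in L^2$, and the trace $i_\nu w$ when $\delta w\in L^2$. Since $d$ commutes with pull-backs, $1$-forms satisfy
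\begin{equation}\label{eq:div}
\Div\tr(w)=i_\nu{*dw}\quad\text{on }\p M.
\end{equation}
For $U=(E,H)$ put
$$
LU=(*dH+i\omega\eps E,\ *dE-i\omega\mu H),\qquad N(U)=i\omega\,(-a|E|^2E,\ b|H|^2H),
$$
so that \eqref{eq:kerr} reads $LU=N(U)$. For $U,U'\in H^1(M)$, Stokes' formula gives
\begin{equation}\label{eq:green}
\int_M\ip{LU}{U'}-\ip{U}{LU'}=B(U,U'):=\int_{\p M}\tr(E\wedge H'-E'\wedge H).
\end{equation}
Let $\cS=\cS_{\eps,\mu}=\{U\in W^{1,p}(M):LU=0\}$. By \eqref{eq:div}, $\cS\subset X$. For real $\omega$ we have the symmetries
\begin{equation}\label{eq:sym}
(E,H)\in\cS_{\eps,\mu}\iff(H,-E)\in\cS_{\mu,\eps}\iff(\overline E,-\overline H)\in\cS_{\overline\eps,\overline\mu}.
\end{equation}

\subsection{Two classical results}

\begin{Theorem}[Gaffney's inequality]\label{thm:gaffney}
Let $1<p<\infty$, and let $w$ be a $1$-form with $w,dw,\delta w\in L^p(M)$. Suppose that one of the traces $\tr(w)$, $i_\nu w$ lies in $W^{1-1/p,p}(\p M)$, and call it $f$. Then $w\in W^{1,p}(M)$ and
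$$
\|w\|_{W^{1,p}}\le C\big(\|w\|_{L^p}+\|dw\|_{L^p}+\|\delta w\|_{L^p}+\|f\|_{W^{1-1/p,p}}\big).
$$
\end{Theorem}

See \cite{ISS,Sc} for $f=0$. The general case follows by subtracting an extension of $f$.

\begin{Theorem}\label{thm:ray}
Let $M_0$ be a simple surface, and let $\varphi\in L^\infty(M_0)$ have compact support in the interior. If $\varphi$ integrates to zero along almost every maximal geodesic, then $\varphi=0$.
\end{Theorem}

For smooth $\varphi$ this is due to Mukhometov \cite{Mu}. Smoothness is automatic, because the normal operator of the ray transform is elliptic in the interior. Both facts are proved in \cite[Chapters~4 and~8]{PSU}.

\section{Well-posedness of the direct problem}\label{sec:direct}

\subsection{The linear equations}

\begin{Proposition}\label{prop:linear}
Let $3<p\le6$ and $\eps,\mu\in C^1(M)$. For $\omega$ outside a discrete set $\Sigma\subset\CC$, and for all $F\in L^2$ and $f\in Y$, the problem $LU=F$, $\tr(E)=f$ has a unique solution $U=Pf+GF$ in $L^2$. The linear operators $G:L^2\to L^2$, $G:W^{1,p}\to X$ and $P:Y\to X$ are bounded.
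\end{Proposition}

\begin{proof}
Let $\omega\neq0$ and $F=(J_e,J_m)$. For the $L^2$ theory we may take $f=0$, after subtracting an extension of $f$ from $E$. Let $\cV=\{E\in L^2:dE\in L^2,\ \tr(E)=0\}$. Eliminating $H=(i\omega\mu)^{-1}(*dE-J_m)$, we must find $E\in\cV$ with
\begin{equation}\label{eq:weak}
\beta(E,w)-(1+\omega^2)\int_M\eps\ip{E}{w}=\int_M i\omega\ip{J_e}{w}+\mu^{-1}\ip{J_m}{*dw}
\end{equation}
for all $w\in\cV$, where $\beta(E,w)=\int_M\mu^{-1}\ip{dE}{dw}+\eps\ip{E}{w}$. The form $\operatorname{Re}\beta(E,\overline E)$ is coercive. Hence the Lax--Milgram lemma defines a bounded operator $K:L^2\to\cV$ by $\beta(KE,w)=\int_M\eps\ip{E}{w}$, and \eqref{eq:weak} is well posed when $I-(1+\omega^2)K$ is invertible on $\cV$.

The same lemma gives $\cV=dH^1_0\oplus\cV_0$, where $\cV_0=\{E\in\cV:\delta(\eps E)=0\}$. On $dH^1_0$ we have $K=I$, and taking $w\in dH_0^1$ shows that $K\cV_0\subset\cV_0$. On $\cV_0$ we have $\delta E=\eps^{-1}\ip{d\eps}{E}$, so $\cV_0$ embeds in $H^1$ by Theorem~\ref{thm:gaffney}, and hence compactly in $L^2$. Thus $K$ is compact on $\cV_0$, and invertibility fails only for a discrete set of $\omega$.

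Now let $F\in W^{1,p}$ and $f\in Y$. The equations express $dE$ and $dH$ through $U$ and $F$. They also give
$$
i\omega\,\delta(\eps E)=\delta J_e,\qquad i\omega\,\delta(\mu H)=-\delta J_m,\qquad i\omega\, i_\nu(\mu H)=\Div f-i_\nu J_m.
$$
Apply Theorem~\ref{thm:gaffney} to $E$ with its tangential trace and to $H$ with its normal trace. With exponent $2$ it bounds $U$ in $H^1\subset L^p$. With exponent $p$ it then bounds $U$ in $W^{1,p}$. Finally, $\Div\tr(H)=i_\nu(J_e-i\omega\eps E)$ gives the bound in $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:direct}}
The solutions in $X$ with $\tr(E)=f$ are the fixed points of $U\mapsto Pf+GN(U)$. Since $W^{1,p}(M)$ is an algebra for $p>3$,
$$
\|GN(U)-GN(U')\|_X\le C\big(\|U\|_X^2+\|U'\|_X^2\big)\|U-U'\|_X.
$$
Thus $GN$ vanishes at $0$ and is $\frac12$-Lipschitz on some ball $\|U\|_X\le r_0$. If $2\|Pf\|_X\le r_0$, the contraction principle gives exactly one fixed point $U(f)$ in this ball, and $\|U(f)\|_X\le2\|Pf\|_X$. \qed

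\section{Asymptotics of the admittance map}\label{sec:asymp}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and $L_j,N_j,P_j,G_j,\cS_j$ refer to the $j$th medium. Only the leading term of a small solution is needed.

\begin{Proposition}\label{prop:data}
We have
\begin{equation}\label{eq:B}
B(U_1,U_2)=0\qquad\text{for all }U_1\in\cS_1,\ U_2\in\cS_2.
\end{equation}
If moreover $\eps_1=\eps_2$ and $\mu_1=\mu_2$, then all $U,U'\in\cS_1=\cS_2$ satisfy
\begin{equation}\label{eq:cubic}
\int_M(a_1-a_2)|E|^2\ip{E}{E'}=\int_M(b_1-b_2)|H|^2\ip{H}{H'}.
\end{equation}
\end{Proposition}

\begin{proof}
Every element of $\cS_1$ is $P_1f$ for some $f\in Y$. For small $s>0$, let $U_j^s$ be the small solution of \eqref{eq:kerr} in the $j$th medium with boundary value $sf$. By hypothesis $U_1^s$ and $U_2^s$ have the same tangential traces. The fixed point equation gives $s^{-1}U_j^s\to P_jf$ in $X$, and hence uniformly, as $s\to0$. Therefore $B(P_1f,U_2)=B(P_2f,U_2)$, which vanishes by \eqref{eq:green}.

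If $L_1=L_2$, then by \eqref{eq:green} the quantity $\int_M\ip{N_j(U_j^s)}{U'}=B(U_j^s,U')$ does not depend on $j$. Divide by $s^3$ and let $s\to0$ to obtain \eqref{eq:cubic} with $U=P_1f$.
\end{proof}

\section{Construction of CGO solutions}\label{sec:cgo}

The system \eqref{eq:kerr} keeps its solutions when $(g,\eps,\mu,a,b)$ is replaced by
$$
(c^{-1}g,\ c^{1/2}\eps,\ c^{1/2}\mu,\ c^{-1/2}a,\ c^{-1/2}b),
$$
and reversing the orientation only changes the sign of $H$. For the rest of the paper we may therefore assume that $M\subset(-\ell,\ell)\times M_0^{\rm int}$ carries the product metric $g=dx_1^2+g_0$ and the product orientation.

Extend $(M_0,g_0)$ to a closed oriented surface $\widetilde M_0$. Given $\eps,\mu\in C^2(M)$, extend them to $C^2$ functions on $\R\times\widetilde M_0$ that have positive real parts and are $2\ell$-periodic in $x_1$. Nothing in this section requires $\omega>0$ to be nonresonant.

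\subsection{Reduction to a Schr\"odinger system}
Let $z=(z^0,z^1)\in H^2_{\rm loc}$ consist of a function and a $1$-form. We attach to $z$ potentials, fields, a current and a gauge function:
\begin{equation}\label{eq:pot}
\begin{aligned}
u&=\eps^{-1/2}z^0,&\qquad A&=\mu^{1/2}z^1,\\
E&=du+i\omega A,& H&=\mu^{-1}{*dA},\\
J&=*dH+i\omega\eps E,& \gamma&=\mu\,\delta(\mu^{-1}A)-i\omega\eps\mu u.
\end{aligned}
\end{equation}
Then $L(E,H)=(J,0)$ and $\delta J=i\omega\,\delta(\eps E)$. The Lorenz gauge condition is $\gamma=0$. Put
$$
TJ=\big((i\omega)^{-1}\eps^{-1/2}\delta J,\ \mu^{1/2}J\big),\qquad D\gamma=\big(-i\omega\eps^{1/2}\gamma,\ \mu^{-1/2}d\gamma\big).
$$

\begin{Lemma}\label{lem:reduction}
There is a continuous periodic matrix potential $Q$ such that, for every $z$,
\begin{equation}\label{eq:reduction}
(-\Delta+Q)z=TJ+D\gamma.
\end{equation}
The entry of $Q$ that maps functions to functions is $q=\eps^{-1/2}\Delta(\eps^{1/2})-\omega^2\eps\mu$.
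\end{Lemma}

\begin{proof}
The two components of $TJ+D\gamma$ are, respectively, $\eps^{-1/2}$ and $\mu^{1/2}$ times
\begin{align*}
\delta(\eps E)-i\omega\eps\gamma&=\delta(\eps\,du)-\omega^2\eps^2\mu u-i\omega\mu^{-1}\ip{d(\eps\mu)}{A},\\
J+\mu^{-1}d\gamma&=\delta(\mu^{-1}dA)+\mu^{-1}d\big(\mu\,\delta(\mu^{-1}A)\big)-\omega^2\eps A-i\omega\mu^{-1}u\,d(\eps\mu).
\end{align*}
Note that the derivatives of $A$ have cancelled in the first line and those of $u$ in the second. For the first line use, with $\sigma=\eps^{1/2}$, the Liouville formula
\begin{equation}\label{eq:liouville}
\sigma^{-1}\delta(\sigma^2du)=(-\Delta+\sigma^{-1}\Delta\sigma)(\sigma u).
\end{equation}
For the second line take $\sigma=\mu^{-1/2}$ and $\xi=d\sigma/\sigma$, and put
$$
d_\sigma=\sigma\circ d\circ\sigma^{-1}=d-\xi\wedge,\qquad \delta_\sigma=\sigma^{-1}\circ\delta\circ\sigma=\delta-i_\xi.
$$
The first two terms of that line, multiplied by $\mu^{1/2}$, are the Witten Laplacian
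$$
\delta_\sigma d_\sigma+d_\sigma\delta_\sigma=-\Delta-\mathcal L_\xi-\mathcal L_\xi^t+\ip{\xi}{\xi}
$$
applied to $z^1$. Here $\mathcal L_\xi=di_\xi+i_\xi d$ is the Lie derivative and $\mathcal L_\xi^t$ is its formal transpose. Up to terms of order zero with continuous coefficients they equal $\nabla_\xi$ and $-\nabla_\xi$, so their sum has order zero.
\end{proof}

\subsection{A weighted estimate}
For $\tau\in\R$, let $L^2_\tau$ be the space of forms $w\in L^2_{\rm loc}(\R\times\widetilde M_0)$ such that $e^{\tau x_1}w$ changes sign under $x_1\mapsto x_1+2\ell$. Its norm is
$$
\|w\|_\tau=\|e^{\tau x_1}w\|_{L^2((-\ell,\ell)\times\widetilde M_0)}.
$$
Differential operators with periodic coefficients preserve this translation rule. A form compactly supported in $(-\ell,\ell)\times\widetilde M_0$ will be identified with its extension by the rule.

\begin{Lemma}\label{lem:solve}
Let $Q$ be a bounded periodic potential acting on functions or on pairs $(z^0,z^1)$. If $|\tau|$ is large, then for every $F\in L^2_\tau$ the equation $(-\Delta+Q)w=F$ has exactly one solution $w\in L^2_\tau$. It belongs to $H^2_{\rm loc}$, and
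$$
|\tau|\,\|w\|_\tau+\|dw\|_\tau\le C\|F\|_\tau
$$
with $C$ independent of $\tau$.
\end{Lemma}

\begin{proof}
First let $Q=0$ and $|\tau|\ge1$. For $v=e^{\tau x_1}w$ the equation is
$$
(-\Delta+2\tau\p_1-\tau^2)v=e^{\tau x_1}F.
$$
By separation of variables, the antiperiodic forms have an orthonormal basis of joint eigenforms of $-\Delta$ and $\p_1$. The eigenvalues are $\lambda\ge0$ and $ik$, with $k\in\frac\pi\ell(\mathbb Z+\frac12)$. In this basis our operator multiplies by $\zeta=\lambda-\tau^2+2ik\tau$, and
$$
|\zeta|\ge\pi|\tau|/\ell,\qquad \lambda\le|\zeta|+\tau^2\le C|\zeta|^2.
$$
Hence there is a unique solution $v$, and $|\tau|\|v\|_{L^2}+\|dv\|_{L^2}\le C\|F\|_\tau$. This gives the estimate for $w$. Since the inverse of $-\Delta$ has norm $O(|\tau|^{-1})$, a Neumann series handles general $Q$. Elliptic regularity gives $w\in H^2_{\rm loc}$.
\end{proof}

\subsection{CGO solutions for the Maxwell equations}
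Fix a point of $\p M_0$. The polar coordinates $(r,\theta)$ centered there, with $0<\theta<\pi$, are global coordinates on $M_0^{\rm int}$. In them $g=dx_1^2+dr^2+m(r,\theta)\,d\theta^2$ with $m>0$. For a polynomial $h$ in two variables, set
$$
\rho=x_1+ir,\qquad\alpha=m^{-1/4}h(\rho,\theta).
$$
Since $\Delta\rho=\frac i2\p_r\log m$, we have
\begin{equation}\label{eq:transport}
\ip{d\rho}{d\rho}=0,\qquad\ip{d\rho}{d\overline\rho}=2,\qquad 2\ip{d\rho}{d\alpha}+(\Delta\rho)\alpha=0.
\end{equation}

\begin{Proposition}\label{prop:cgo}
For every real $\tau$ with $|\tau|$ large there is $z\in H^2(M)$ with $J=0$ and $\gamma=0$, whose fields $U=(E,H)$ belong to $\cS_{\eps,\mu}$, such that
$$
e^{\tau\rho}z=(\alpha,0)+O(|\tau|^{-1}),\qquad e^{\tau\rho}E=-\tau\eps^{-1/2}\alpha\,d\rho+O(1),\qquad e^{\tau\rho}H=O(1)
$$
in $L^2(M)$. We call this the CGO solution with parameters $(\tau,h)$.
\end{Proposition}

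\begin{proof}
Choose $\chi,\chi'\in C_c^\infty((-\ell,\ell)\times M_0^{\rm int})$ with $\chi=1$ near $M$ and $\chi'=1$ near $\supp\chi$. Start from
$$
z_0=e^{-\tau\rho}\chi'\alpha\,\big(1,\ i\omega\tau^{-1}\eps^{1/2}\mu^{1/2}\,dx_1\big),
$$
and let $J_0$ and $\gamma_0$ be its current and gauge function. As $\delta(\varphi\,dx_1)=-\p_1\varphi$, the leading terms of $\gamma_0$ cancel:
$$
\gamma_0=-i\omega\tau^{-1}\mu\,e^{-\tau\rho}\,\p_1(\eps^{1/2}\chi'\alpha).
$$
Thus $e^{\tau x_1}D\gamma_0$ is bounded uniformly in $\tau$.

On $\supp\chi$ the same is true of $e^{\tau x_1}(-\Delta+Q)z_0$. Indeed,
$$
e^{\tau\rho}\Delta e^{-\tau\rho}=\Delta-\tau(2\nabla_{\nabla\rho}+\Delta\rho)
$$
by \eqref{eq:transport}, the bracket annihilates $\alpha$, and $z_0^1$ carries the factor $\tau^{-1}$. By \eqref{eq:reduction}, both $e^{\tau x_1}J_0$ and $e^{\tau x_1}\delta J_0$ are then uniformly bounded on $\supp\chi$, so $\|T(\chi J_0)\|_\tau\le C$. Lemma~\ref{lem:solve} provides $R\in L^2_\tau$ with
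$$
(-\Delta+Q)R=-T(\chi J_0)-D\gamma_0,\qquad|\tau|\,\|R\|_\tau+\|dR\|_\tau\le C.
$$
Put $z=z_0+R$. The three asymptotic formulas follow from this bound and \eqref{eq:pot}.

We claim that $\gamma=0$. Applying \eqref{eq:reduction} to $z$ and $z_0$, we find that $J'=J-J_0+\chi J_0$ satisfies $TJ'+D\gamma=0$ on the whole cylinder. This means that $\delta J'=-\omega^2\eps\gamma$ and $J'=-\mu^{-1}d\gamma$, so
$$
\delta(\mu^{-1}d\gamma)=\omega^2\eps\gamma.
$$
By \eqref{eq:liouville}, the function $\mu^{-1/2}\gamma\in L^2_\tau\cap H^1_{\rm loc}$ solves a homogeneous Schr\"odinger equation whose potential is bounded, periodic and independent of $\tau$. It vanishes by Lemma~\ref{lem:solve}. Hence $\gamma=0$ and $J'=0$, and therefore $J=0$ near $M$.

Finally, near $M$ we have $U\in H^1$ and $LU=0$, hence $\delta(\eps E)=\delta(\mu H)=0$. So $dE$, $dH$, $\delta E$ and $\delta H$ are in $H^1$ there. Interior regularity for $\Delta$ gives $U\in H^2(M)\subset W^{1,p}(M)$.
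\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Part I}\label{sec:linear}

Here we deduce from \eqref{eq:B} that $\eps_1=\eps_2$ and $\mu_1=\mu_2$.

\subsection{Determination at the boundary}

\begin{Lemma}\label{lem:boundary}
The functions $\phi=\eps_1-\eps_2$ and $\psi=\mu_1-\mu_2$ vanish on $\p M$ together with their first derivatives.
\end{Lemma}

\begin{proof}
By \eqref{eq:B} and \eqref{eq:green} for $L_1$,
\begin{equation}\label{eq:aless}
\int_M\phi\ip{E_1}{E_2}=\int_M\psi\ip{H_1}{H_2},\qquad U_j\in\cS_j.
\end{equation}
We test this with dipoles placed just outside $M$. Take oriented coordinates $y$ centered at a boundary point, in which $M=\{y_3\ge0\}$ and $g(0)$ is Euclidean. Let $\chi$ be a cutoff in the chart, equal to $1$ near $0$. For $0<s\le1$ put
$$
\Gamma=|y+se_3|^{-1},\qquad v_s=d\,\p_3\Gamma,\qquad w_s=\p_2\Gamma\,dy_1-\p_1\Gamma\,dy_2.
$$
Since $\Gamma$ is harmonic, the Euclidean curl of $w_s$ is $v_s$. On the half-space,
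$$
|y|\le\Gamma^{-1},\qquad|v_s|\le C\Gamma^3,\qquad|w_s|\le C\Gamma^2,\qquad\|\Gamma^n\|_{L^2}\le Cs^{3/2-n}\quad(n=2,3).
$$
Let $V_j=\chi\,(v_s,-i\omega\eps_j(0)w_s)$. Freezing $g$ and $\eps_j$ at $0$ costs a factor $O(|y|)$, so $|L_jV_j|\le C\Gamma^2$. By Proposition~\ref{prop:linear}, $U_j=V_j-G_jL_jV_j$ lies in $\cS_j$ and
$$
U_j=(\chi v_s,0)+O(s^{-1/2})\quad\text{in }L^2(M).
$$

Suppose that $\phi=O(y_3^k)$, where $k=0$ or $1$. Then $\|\phi\chi v_s\|_{L^2}\le Cs^{k-3/2}$, and \eqref{eq:aless} gives $\int_M\phi\chi^2|v_s|^2=O(s^{k-2})+O(s^{-1})$. Multiply by $s^{3-k}$, substitute $y\mapsto sy$ and let $s\to0$. Dominated convergence yields
$$
\p_3^k\phi(0)\int_{y_3>0}y_3^k\,|v_1|^2\,dy=0,
$$
with the Euclidean norm. The case $k=0$, used at every boundary point, gives $\phi|_{\p M}=0$. The case $k=1$ then applies and gives $d\phi=0$ along $\p M$. For $\psi$, argue in the same way with $V_j=\chi\,(i\omega\mu_j(0)w_s,v_s)$.
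\end{proof}

\subsection{Determination in the interior}

\begin{Lemma}\label{lem:identity}
For $j=1,2$, let $z_j$ be any CGO solution for $(\eps_j,\mu_j)$. Then
$$
\int_M\ip{(Q_2-Q_1)z_1}{z_2}=0.
$$
\end{Lemma}

\begin{proof}
Let $\tilde U=(\tilde E,\tilde H)$, $\tilde J$ and $\tilde\gamma$ be attached to $z_1$ by \eqref{eq:pot}, using the coefficients of the \emph{second} medium. The fields and the gauge function involve at most one derivative of the coefficients. So Lemma~\ref{lem:boundary} gives $\tilde U=U_1$ and $\tilde\gamma=\gamma_1=0$ on $\p M$. By \eqref{eq:div} we also have
$$
i_\nu\tilde J=\Div\tr(\tilde H)+i\omega\eps_2\,i_\nu\tilde E=i_\nu J_1=0.
$$
Formula \eqref{eq:reduction} for the two media shows that $(Q_2-Q_1)z_1=T_2\tilde J+D_2\tilde\gamma$. We pair this with $z_2$ and integrate by parts, which produces no boundary terms:
\begin{align*}
\int_M\ip{(Q_2-Q_1)z_1}{z_2}
&=\int_M\frac{u_2\,\delta\tilde J}{i\omega}+\ip{\tilde J}{A_2}-i\omega\eps_2u_2\tilde\gamma+\mu_2^{-1}\ip{d\tilde\gamma}{A_2}\\
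&=\int_M\frac{\ip{\tilde J}{E_2}}{i\omega}+\mu_2^{-1}\tilde\gamma\,\gamma_2.
\end{align*}
Here $\gamma_2=0$. Since $L_2\tilde U=(\tilde J,0)$, formulas \eqref{eq:green} and \eqref{eq:B} give $\int_M\ip{\tilde J}{E_2}=B(\tilde U,U_2)=B(U_1,U_2)=0$.
\end{proof}

In Lemma~\ref{lem:identity}, give $z_1$ the parameters $(\tau,h)$ and $z_2$ the parameters $(-\tau,1)$, and let $\tau\to\infty$. Write $\varphi$ for the function equal to $q_1-q_2$ on $M$ and to zero elsewhere. The volume form is $m^{1/2}dx_1\,dr\,d\theta$, so
$$
\int\varphi\;h(x_1+ir,\theta)\,dx_1\,dr\,d\theta=0
$$
for every polynomial $h$ and every center on $\p M_0$.

We show by induction that the moments $\varphi_k=\int_\R x_1^k\varphi\,dx_1$ vanish on $M_0$. If those of order less than $k$ vanish, the choice $h=\rho^k\theta^l$ gives $\int\theta^l\int\varphi_k\,dr\,d\theta=0$ for all $l\ge0$. Thus $\int\varphi_k(r,\theta)\,dr=0$ for almost every $\theta$. Since the center is arbitrary, Theorem~\ref{thm:ray} gives $\varphi_k=0$. As $\varphi$ has compact support, it follows that $\varphi=0$, that is, $q_1=q_2$ in $M$.

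Put $\phi'=\eps_1^{1/2}-\eps_2^{1/2}$ and $\psi'=\mu_1^{1/2}-\mu_2^{1/2}$ on $M$. Subtracting the equations $\Delta\eps_j^{1/2}=(q_j+\omega^2\eps_j\mu_j)\eps_j^{1/2}$ gives
$$
|\Delta\phi'|\le C(|\phi'|+|\psi'|).
$$
The symmetry $(E,H)\mapsto(H,-E)$ in \eqref{eq:sym} exchanges $\eps$ and $\mu$ and only changes the sign of $B$. It therefore preserves \eqref{eq:B} and the conclusion of Lemma~\ref{lem:boundary}, which are all that we have used about the data. Hence $\Delta\psi'$ obeys the same bound.

By Lemma~\ref{lem:boundary}, the extensions of $\phi'$ and $\psi'$ by zero to $(-\ell,\ell)\times\widetilde M_0$ are in $H^2$. Lemma~\ref{lem:solve} with $Q=0$ now gives
$$
\tau\big(\|\phi'\|_\tau+\|\psi'\|_\tau\big)\le C\big(\|\phi'\|_\tau+\|\psi'\|_\tau\big).
$$
For large $\tau$ this forces $\phi'=\psi'=0$. Thus $\eps_1=\eps_2$ and $\mu_1=\mu_2$.

\section{Proof of Theorem~\ref{thm:main}: Part II}\label{sec:nonlinear}

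Write $\eps,\mu$ for the common coefficients, and let $a=a_1-a_2$ and $b=b_1-b_2$. Given $U_1,\dots,U_4\in\cS_{\eps,\mu}$, insert $U=s_1U_1+s_3U_3+s_4U_4$ and $U'=U_2$ in \eqref{eq:cubic}, with $s_1,s_3,s_4\in\CC$. Comparing the coefficients of $s_1s_3\overline s_4$ gives
\begin{multline}\label{eq:four}
\int_Ma\big(\ip{E_1}{\overline E_4}\ip{E_2}{E_3}+\ip{E_1}{E_2}\ip{E_3}{\overline E_4}\big)\\
=\int_Mb\big(\ip{H_1}{\overline H_4}\ip{H_2}{H_3}+\ip{H_1}{H_2}\ip{H_3}{\overline H_4}\big).
\end{multline}
We fix one system of polar coordinates and take two limits in succession.\smallskip

\emph{First limit.} Keep $U_3$ and $U_4$ fixed. They are bounded, since $p>3$. Let $U_1$ and $U_2$ be the CGO solutions with parameters $(\tau,\rho^j\theta^l)$ and $(-\tau,1)$. By Proposition~\ref{prop:cgo},
$$
-\tau^{-2}E_1\otimes E_2\to\eps^{-1}m^{-1/2}\rho^j\theta^l\,d\rho\otimes d\rho,\qquad\tau^{-2}H_1\otimes H_2\to0
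$$
in $L^1(M)$ as $\tau\to\infty$. Since $\ip{d\rho}{d\rho}=0$, the identity \eqref{eq:four} becomes
\begin{equation}\label{eq:two}
\int_Ma\,\eps^{-1}m^{-1/2}\rho^j\theta^l\,\ip{d\rho}{E_3}\ip{d\rho}{\overline E_4}=0\qquad\text{for all }U_3,U_4\in\cS_{\eps,\mu}.
\end{equation}

\emph{Second limit.} Let $U_3=(\overline E,-\overline H)$, where $(E,H)$ is the CGO solution for $(\overline\eps,\overline\mu)$ with parameters $(\tau,\rho^k)$. By \eqref{eq:sym}, $U_3\in\cS_{\eps,\mu}$. Let $U_4$ be the CGO solution for $(\eps,\mu)$ with parameters $(-\tau,1)$. The factor $e^{-\tau\overline\rho}$ in $E_3$ cancels the factor $e^{\tau\overline\rho}$ in $\overline E_4$, and
$$
-\tau^{-2}E_3\otimes\overline E_4\to|\eps|^{-1}m^{-1/2}\,\overline\rho^{\,k}\,d\overline\rho\otimes d\overline\rho\quad\text{in }L^1(M).
$$
Since $\ip{d\rho}{d\overline\rho}=2$, the identity \eqref{eq:two} becomes
$$
\int_M\frac{a}{\eps\,|\eps|\,m}\;\rho^j\,\overline\rho^{\,k}\,\theta^l=0\qquad\text{for all integers }j,k,l\ge0.
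$$
These monomials span the polynomials in the global coordinates $(x_1,r,\theta)$, which are dense in $C(M)$ by the Weierstrass theorem. Hence $a=0$. The symmetry $(E,H)\mapsto(H,-E)$ exchanges $(\eps,a)$ with $(\mu,b)$ in \eqref{eq:four}, so the same argument gives $b=0$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
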